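\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{statement}{Theorem}
\renewcommand{\thestatement}{\Alph{statement}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Inv}{Inv}\DeclareMathOperator{\Frac}{Frac}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\a{\alpha}\def\b{\beta}\def\g{\gamma}
\def\om{\omega}\def\lam{\lambda}\def\la{\langle}\def\ra{\rangle}
\def\q{\mathsf q}\def\E{\mathsf E}\def\B{\mathsf B}\def\rr{\mathfrak r}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cI{\mathcal I}\def\cK{\mathcal K}
\def\cN{\mathcal N}\def\cR{\mathcal R}\def\cV{\mathcal V}
\def\tQ{\widetilde Q}\def\tW{\widetilde W}\def\ta{\tilde\alpha}\def\vt{\vartheta}

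\begin{document}
\title{Residues of Weyl group multiple Dirichlet series of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a residue formula for Chinta--Gunnells averages of arbitrary degree $n$. In the simply-laced case the residue is taken along a parabolic subsystem of Coxeter number $n$. Up to explicit zeta factors, it is the average of a smaller root system, read off from the centralizer of an $\mathfrak{sl}_2$-triple. The case $n=2$ is the formula of Diaconu, Ion, Pa\c sol and Popa. We treat all finite types, twisted averages, the global series over the rational function field, and affine root systems.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
A Weyl group multiple Dirichlet series of degree $n$ is assembled, one prime at a time, from Gauss sums of order $n$. The contribution of a prime is a rational function $Z_\Phi$, which Chinta and Gunnells \cite{CG} defined as an average over the Weyl group of a root system $\Phi$. Diaconu, Ion, Pa\c sol and Popa \cite[Theorem A]{DIPP} found that for $n=2$ the residues of these averages are again averages. If $\Phi$ is not of type $G_2$ and $\a_i$ is a short simple root, they prove
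\begin{equation}\label{dipp}
(1-ux_i)Z_\Phi=Z_{\Phi\cap\a_i^\perp}\prod_{\a>0,\ \la\a,\a_i\ra=1}\frac1{1-u^2x^{2\a}}\qquad\text{at } x_i=1/u .
\end{equation}
They ask for analogues in higher degree, where they report that the naive generalizations fail, and for twisted averages. They also expect \eqref{dipp} to hold for affine root systems, up to a factor coming from the imaginary roots \cite[\S1.5, \S1.10]{DIPP}. This paper addresses these three questions.

In higher degree, the closest earlier results concern type $A$. Residues of the cubic $A_3$ series were identified in \cite{BB,C}. Suzuki \cite{S} and Gao \cite{G2} showed that certain Eisenstein series on covers of general linear groups, induced from theta representations, have reciprocals of Hecke $L$-functions as Whittaker coefficients; \cite{G2} also studies symplectic covers. Quadratic affine residues were studied in \cite{W,DPP}, and the quadratic average of type $A_1^{(1)}$ was computed in \cite{PW}.

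\subsection{}\label{s:critical}
Let $\Phi$ be a finite irreducible reduced root system spanning $V$, with simple roots $\a_i$ ($i\in I$), Weyl group $W$ and root lattice $Q$. We scale the inner product so that $\q(\a)=\frac12\la\a,\a\ra$ is an integer on roots, and put
\[
m_\a=n/\gcd(n,\q(\a)),\qquad \ta=m_\a\a,\qquad \widetilde\Phi=\{\ta:\a\in\Phi\}.
\]
The average of degree $n$ twisted by a dominant weight $\lam$ is denoted by $Z^\lam_\Phi$, and $Z_\Phi=Z_\Phi^0$; see \S\ref{s:avg}. A single parameter $u$ stands for all the Gauss sums. Section~\ref{s:gauss} shows that nothing is lost by this.

Let $J\subsetneq I$ be nonempty and connected, let $\Phi_J$ be the corresponding subsystem, and let $n_J=\max_{j\in J}m_{\a_j}$. We call $J$ \emph{critical} in the following cases:
\begin{itemize}
\item[(a)] $\Phi_J$ is simply-laced and $n_J$ is its Coxeter number;
\item[(b)] $\Phi_J=B_l$ and $n_J=4l-2$, or $\Phi_J=C_l$ and $n_J=2l+2$, with $l\ge2$;
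\item[(c)] $\Phi=B_r$, $\Phi_J=B_l$ with $l\ge1$, and $n_J=2l+1$. Here $B_1$ is the short simple root.
\end{itemize}
Let $X_J$ be the locus where $u^2x^{\ta_j}=1$ for all $j\in J$, and define
\[
\Res_J f=\Big(f\cdot\prod_{j\in J}(1-u^2x^{\ta_j})\Big)\Big|_{X_J}.
\]

\subsection{}\label{s:phi0}
In higher degree the orthogonal complement of $\Phi_J$ is in general too small to describe the residue. Let $V_J$ be the span of $\Phi_J$, and let $\mu\mapsto\bar\mu$ be the projection onto $V_0=V_J^\perp$. A \emph{ray} is a half-line $\rr=\R_{>0}\bar\a$ with $\a\in\Phi\setminus\Phi_J$. The root system $\Psi_\rr=\Phi\cap(V_J+\R\rr)$ has a basis formed by the $\a_j$, $j\in J$, and one more root, which projects into $\rr$. Let $\om_\rr\in\rr$ be the fundamental weight of $\Psi_\rr$ attached to this extra root.

In the Lie algebra with root system $\widetilde\Phi$, take a principal $\mathfrak{sl}_2$-triple of the Levi subalgebra defined by $J$. Its semisimple element acts on the root space of $\ta$ by
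\[
k_\a=\wt(\ta),\qquad\text{where}\quad \wt(\mu)=\sum_{\g\in\Phi_J^+}\la\mu,\tilde\g^\vee\ra .
\]
The centralizer of the triple is reductive, with roots in $V_0$. If $\rr$ contains none of these roots, put $\b_\rr=0$. Otherwise put $\b_\rr=2\om_\rr$, with two exceptions, in which $\b_\rr=\om_\rr$: the case $B_3\subset F_4$, and the case of the long simple root of $G_2$ when all $m_\a$ equal $2$. The nonzero $\b_\rr$ form a root system $\Phi_0\supset\Phi\cap V_0$ (Lemma~\ref{l:phi0}). We give it the inner product and the positivity inherited from $\Phi$. Finally, let
\[
\Xi_J=\prod_{\substack{\a\in\Phi^+\setminus\Phi_J\\ k_\a\ge1}}\frac1{1-u^2x^{\ta}}\ \prod_{\substack{\a\in\Phi^+\\ k_\a\le-2}}\frac1{1-x^{\ta}}.
\]

\begin{statement}\label{A}
Let $\Phi$ be any finite irreducible root system, let $n$ be any degree, and let $J$ be critical. Then
\[
\Res_JZ_\Phi=\Res_JZ_{\Phi_J}\cdot\big(Z_{\Phi_0}\,\Xi_J\big)\big|_{X_J}.
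\]
\end{statement}

The first factor is explicit: the numerator of $Z_{\Phi_J}$ is $\sum_{w\in W_J}u^{\ell(w)}x^{\rho_J-w\rho_J}$. For $n=2$ and $\Phi$ simply-laced, Theorem~\ref{A} is exactly \eqref{dipp}. For $n=2$ in the other types, it may distribute the factors differently between $Z_{\Phi_0}$ and $\Xi_J$. In particular, the substitution $u\mapsto u^3$ needed for $G_2$ in \cite[Appendix B]{DIPP} is accounted for by a factor of $\Xi_J$. Here are some examples, with $\q=1$ on the short roots of $\Phi$:
\[
\begin{array}{c|ccccccccc}
\Phi&A_r&B_r&B_r&C_r&D_r&E_8&E_8&E_8&E_8\\
\Phi_J&A_{l-1}&B_l&B_l&C_l&D_l&A_2&A_3&D_4&E_6\\
n&l&2l+1&4l-2&2l+2&2l-2&3&4&6&12\\ \hline
\Phi_0&A_{r-l}&D_{r-l}&C_{r-l}&D_{r-l}&C_{r-l}&E_6&C_5&F_4&G_2
\end{array}
\]
Simple roots orthogonal to $\Phi_J$ remain simple in $\Phi_0$. Iterating the theorem therefore handles disconnected sets with critical components.

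\subsection{}
Theorem~\ref{A} is the case $\lam=0$ of the next result.

\begin{statement}\label{B}
Let $J$ be critical and let $\lam$ be a dominant weight; in case \emph{(c)} assume $\lam\in Q$. Then
\[
\Res_JZ^\lam_\Phi=\Res_JZ_{\Phi_J}\cdot\Big(\Xi_J\sum_\nu b_{\lam\nu}\,Z^\nu_{\Phi_0}\Big)\Big|_{X_J},
\]
with $b_{\lam\nu}\in\Z[u^{\pm1}]$ and $b_{00}=1$. The sum is over finitely many dominant weights $\nu\in V_0$ of $\Phi_0$, all lying in the projection of the convex hull of $W\lam$.
\end{statement}

The hypothesis on $J$ is sharp. If a connected $J$ is not critical, then either all these residues vanish, or for some $\lam\in Q$ the residue is not $\Res_JZ_{\Phi_J}$ times a function of the monomials $x^\mu$, $\mu\in V_0$ (Remark~\ref{r:sharp}).

\subsection{}
We next insert actual Gauss sums. Let $q\equiv1\pmod{2n}$, and let $\chi$ be a character of $\mathbb F_q^\times$ of order $n$. The general average depends on parameters $v$ and $g_c$, $c\not\equiv0\pmod n$. We consider the two choices
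\begin{equation}\label{choices}
(v,g_c)=\big(q^{-1},\,q^{-1}\tau(\chi^c)\big),\qquad (v,g_c)=\big(q,\,\tau(\chi^c)\big),
\end{equation}
where $\tau$ is the Gauss sum. The first gives the contribution of a prime of norm $q$. The second gives, for suitable $\chi$ and $x_i=q^{1-s_i}$, the normalized global series over $\mathbb F_q(t)$ \cite[Proposition 4.2]{F2}.

\begin{statement}\label{C}
Theorem~\ref{A} holds, with $u^2=v$, for both choices \eqref{choices}, after a substitution $x^\b\mapsto\epsilon_\b x^\b$ in $Z_{\Phi_0}$. Here $\b$ runs over the simple roots of $\Phi_0$, and $\epsilon_\b^{m_\b}=1$. In particular, it holds for the untwisted Weyl group multiple Dirichlet series of degree $n$ over $\mathbb F_q(t)$.
\end{statement}

\subsection{}
The definitions above extend to the real roots of an affine Kac--Moody algebra; see Section~\ref{s:affine}.

\begin{statement}\label{D}
Let $\Phi$ be affine, with minimal positive imaginary root $\delta$. Let $J$ satisfy \emph{(a)} or \emph{(b)}, with $|I\setminus J|\ge2$. There is a power series $\Omega$ over $\Z[u^{\pm1}]$, with constant term $1$, such that
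\[
\Res_JZ_\Phi=\Res_JZ_{\Phi_J}\cdot\big(\Omega(x^\delta)\,Z_{\Phi_0}\,\Xi_J\big)\big|_{X_J}.
\]
\end{statement}

For $n=2$ and $\Phi$ simply-laced, this is the affine form of \eqref{dipp} expected in \cite{DIPP}.

\subsection{}
The overall plan is that of \cite{DIPP}. One removes certain factors from the restricted numerator, proves the functional equations attached to $\Phi_0$, and concludes by uniqueness. In \cite{DIPP} the first two steps are computations with sign changes along reduced words, which are special to $n=2$.

We replace them by a rigidity argument when $|I\setminus J|=1$. The functional equation of the residue is then given by a matrix of rational functions in one variable. For real $u>1$, and after normalization, this matrix is unitary on the unit circle and holomorphic outside it. Its behaviour at infinity is governed by a count of roots (Section~\ref{s:table}), and is so close to the bound imposed by unitarity that it determines the matrix (Section~\ref{s:rankone}). The general case follows by crossing walls in $V_0$ (Section~\ref{s:proof}).

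We do not determine $\Omega$, and we do not treat the global series over number fields.

\section{The Chinta--Gunnells action}

\subsection{}
In this section $\Phi$ may be reducible, and need not span $V$. Let $P$ be the group of $\mu\in V$ that pair integrally with all coroots, and let $\rho$ be half the sum of the positive roots. We say that $\mu\in P$ is \emph{singular} for $\a$ if $m_\a\mid\la\mu,\a^\vee\ra$, or equivalently $n\mid\la\mu,\a\ra$. The root lattice $\tQ$ of $\widetilde\Phi$ satisfies $\la\tQ,P\ra\subset n\Z$ and $\q(\tQ)\subset n\Z$. Put $\tW=W\ltimes\tQ$.

Except in Section~\ref{s:gauss}, we take for $u$ a transcendental real number greater than $1$, and we set $v=u^2$. For $c\in\Z/n\Z$ let $g_c=u$ if $c\ne0$, and let $g_0=-v$. Let $\cA=\R[\tQ]$ and $\cK=\R[P]\otimes_\cA\Frac\cA$. Linear maps act on monomials by $wx^\mu=x^{w\mu}$, and $f^\dagger$ denotes the image of $f$ under $x^\mu\mapsto x^{-\mu}$. Write $\sigma_i$ for the simple reflections, $m_i=m_{\a_i}$, $x_i=x^{\a_i}$, $z_i=x^{\ta_i}$, and
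\[
D=\prod_{\a>0}(1-vx^{\ta}),\qquad \Delta=\prod_{\a>0}(1-x^{\ta}).
\]

\subsection{}
We conjugate the Chinta--Gunnells action (\cite[Theorem 3.2]{CG}, \cite[(7)]{CGP}) by $x^{-\rho}D$, so that it acts on numerators. Our $g_c$ are $v$ times those of \cite{CGP}. The result is an action $w\mapsto s_w$ of $W$ on $\cK$ such that $s_w(fh)=w(f)s_w(h)$ for $f\in\Frac\cA$, and
\begin{equation}\label{act}
s_i(x^\mu)=x^{\sigma_i\mu}\,\frac{(1-v)x_i^{r}-g_{-\la\mu,\a_i\ra}(1-z_i)}{z_i-v},\qquad r\equiv\la\mu,\a_i^\vee\ra\ (\mathrm{mod}\ m_i),\quad 0\le r<m_i .
\end{equation}
It preserves the span of each $\tW$-orbit of monomials. A direct computation shows that
\begin{equation}\label{binom}
s_i\ \text{ fixes }\ x^{\sigma_i\mu}+ux^\mu\qquad\text{if }0<\la\mu,\a_i^\vee\ra<m_i.
\end{equation}
Let $\Inv(w)=\{\a>0:w^{-1}\a<0\}$. Induction on the length gives
\begin{equation}\label{sw}
s_w(x^\mu)=x^{w\mu}\,p_{w,\mu}\prod_{\a\in\Inv(w)}(1-vx^{-\ta})^{-1}.
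\end{equation}
Here $p_{w,\mu}$ is a $\Z[u]$-combination of the monomials $\prod_{\a\in\Inv(w)}x^{-c_\a\a}$ with $0\le c_\a\le m_\a$, and its constant term is $\prod_{\a\in\Inv(w)}g_{\la w\mu,\a\ra}$.

\subsection{}\label{s:avg}
For strictly dominant $\theta=\lam+\rho\in P$, put
\[
T_w(\theta)=s_w(x^{-\theta}D/\Delta),\qquad F_\theta=\sum_{w\in W}T_w(\theta),\qquad N^\lam_\Phi=x^\rho F_\theta,\qquad Z^\lam_\Phi=N^\lam_\Phi/D .
\]
The twisted average of \cite{CG} is $x^\lam Z^\lam_\Phi$, up to a rescaling of the variables. By \eqref{sw},
\begin{equation}\label{Tw}
T_w(\theta)=\frac{x^{-w\theta}\,p}{\Delta}\prod_{\a\in\Phi^+\setminus\Inv(w)}(1-vx^{\ta}),\qquad\text{with } p\in\Z[u][x_i:i\in I].
\end{equation}
Let $\cN=\cN_\Phi$ be the space of elements of $\R[P]$ fixed by all $s_w$. By \cite[Theorem 3.5]{CG}, $F_\theta\in\cN$. Part (iii) of the next lemma is due to \cite{CFG,F1}.

\begin{lemma}\label{l:basis}
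\emph{(i)} $F_\theta$ has coefficients in $\Z[u]$ and exponents in $\tW(-\theta)\cap(-\theta+Q^+)$. For $J\subset I$, its part on $-\theta+Q_J$ is the corresponding element $F^J_\theta$ for $\Phi_J$. In particular $x^{-\theta}$ has coefficient $1$.

\emph{(ii)} Let $f=s_if$ be a nonzero Laurent polynomial supported on $\mu+\Z\a_i$, with lowest exponent $\mu$. Then its highest exponent is $\sigma_i\mu$, and $\la\mu,\a_i\ra<0$.

\emph{(iii)} The $F_\theta$ form a basis of $\cN$.
\end{lemma}
\begin{proof}
For (i), expand \eqref{Tw} in powers of the $x_i$; only $w\in W_J$ contribute to $-\theta+Q_J$. For (ii), normalize $f=x^\mu+\cdots$. The leading term of $s_if$ at $x_i=\infty$ is $g_{-\la\mu,\a_i\ra}x^{\sigma_i\mu}$, and $\sigma_i\mu=\mu$ would force $-v=1$. By (ii), a minimal exponent of an element of $\cN$ has the form $-\theta$ with $\theta$ strictly dominant. Subtracting a multiple of $F_\theta$ and repeating gives (iii), as only finitely many dominant weights lie below a given one.
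\end{proof}

\subsection{}
The space $\cK$ is graded by $P/\tQ$. Let $(f,h)\in\Frac\cA$ be the component of degree $0$ of $fh^\dagger$.

\begin{lemma}\label{l:unit}
We have $(s_wf,s_wh)=w(f,h)$.
\end{lemma}
\begin{proof}
The operator $s_i\sigma_i$ is linear over $\Frac\cA$. If $\mu$ is singular for $\a_i$, it multiplies $x^\mu$ by $(1-vz_i)/(z_i-v)$. Otherwise, choose $0<r<m_i$ with $r\equiv-\la\mu,\a_i^\vee\ra$ modulo $m_i$. On the pair $x^\mu,x^{\mu+r\a_i}$ the operator has matrix
\begin{equation}\label{matrix}
\frac1{z_i-v}\begin{pmatrix}u(z_i-1)&(1-v)z_i\\ 1-v&u(z_i-1)\end{pmatrix}.
\end{equation}
In both cases the matrix $\mathsf T$ satisfies $\mathsf T(z_i)^{t}\,\mathsf T(1/z_i)=1$.
\end{proof}

\section{The numerator on the polar locus}

\subsection{}
Let $J\subsetneq I$ be connected. We write $P_J$, $\tW_J$, $\cN_J$ for the objects attached to $\Phi_J\subset V$. Congruences between Laurent polynomials are taken modulo the elements $1-vz_j$, $j\in J$. Let
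\[
\mathfrak A=\{\mu\in P_J:0<\la\mu,\a^\vee\ra<m_\a\text{ for all }\a\in\Phi_J^+\},\qquad
\vt_\mu=\sum_{w\in W_J}u^{\ell(w)}x^{-w\mu}\quad(\mu\in\mathfrak A).
\]
An element of $P_J$ that is singular for no root of $\Phi_J$ is $\tW_J$-conjugate to exactly one point of $\mathfrak A$. By \eqref{binom}, $\vt_\mu\in\cN_J$. A strictly dominant weight of $\Phi_J$ below $\mu$ also lies in $\mathfrak A$, hence in a different orbit. Lemma~\ref{l:basis} therefore gives $\vt_\mu=F^J_\mu$.

The next lemma is a combinatorial form of the description of Whittaker functionals on theta representations, due to Kazhdan and Patterson \cite{KP} and extended by Gao \cite{G1}.

\begin{lemma}\label{l:theta}
Every $F\in\cN_J$ is congruent to a linear combination of those $\vt_\mu$ for which $\tW_J(-\mu)$ meets the support of $F$.
\end{lemma}
\begin{proof}
Put $L(\mu)=\sum_{\a\in\Phi_J^+}\lceil\la\mu,\a^\vee\ra/m_\a\rceil$ and $e_\mu=u^{L(\mu)}x^\mu$. For $\g\in\tQ$ we have $L(\mu+\g)=L(\mu)+\wt(\g)$, and $\wt(\ta_j)=2$ for $j\in J$. So the class of $e_\mu$ depends only on $\mu\in P_J/\tQ_J$, and these classes form a basis of the quotient ring.

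Let $j\in J$. If $\mu$ is singular for $\a_j$, then $(z_j-v)s_j(x^{\sigma_j\mu})\equiv0$. Otherwise \eqref{matrix} gives
\[
(z_j-v)s_j(x^{\sigma_j\mu})\equiv\frac{1-v}{u}\,\big(x^\mu+ux^{\mu+r\a_j}\big).
\]
Here $\mu+r\a_j\in\sigma_j\mu+\Z\ta_j$ and $L(\mu+r\a_j)=L(\mu)+1$, so the right side is proportional to $e_\mu+e_{\sigma_j\mu}$.

Now $(v^{-1}-v)F\equiv(z_j-v)s_jF$. Hence the coefficient of $e_\mu$ in $F$ is a $W_J$-invariant function of $\mu$. It vanishes if $\mu$ is singular for a simple root of $\Phi_J$, and therefore if $\mu$ is singular for any root of $\Phi_J$. Finally, $\sum_{w\in W_J}e_{-w\mu}=\vt_\mu$ for $\mu\in\mathfrak A$.
\end{proof}

\begin{lemma}\label{l:crit}
The set $J$ is critical if and only if the projection of $\mathfrak A\cap(\rho+Q)$ to $V_J$ is $\{\rho_J\}$. In cases \emph{(a)} and \emph{(b)}, all of $\mathfrak A$ projects to $\rho_J$.
\end{lemma}
\begin{proof}
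Let $\varphi$ be the dominant root of $\Phi_J$ for which $\tilde\varphi$ is short in $\widetilde\Phi_J$. The projection of $\mathfrak A$ consists of the weights $\rho_J+\lam$ with $\lam$ dominant and
\[
\la\lam,\varphi^\vee\ra\le\varepsilon:=m_\varphi-1-\la\rho_J,\varphi^\vee\ra.
\]
The equation $\varepsilon=0$ gives (a) and (b). If $\varepsilon\ge1$, every minuscule $\lam$ occurs, so uniqueness requires $Q$ to project onto $Q_J$. This happens only for $B_l\subset B_r$. There, uniqueness means that the dominant short root does not occur as $\lam$. Equivalently, $\varphi$ is short and $\varepsilon=1$, which is (c).
\end{proof}

\begin{remark}\label{r:sharp}
If $\mathfrak A$ is empty, all $\Res_JZ^\lam_\Phi$ vanish by Lemma~\ref{l:theta}. Suppose that $\mathfrak A$ is not empty and $J$ is not critical. Then there is a dominant $\lam\in Q$ such that $\lam+\rho\in\mathfrak A$ does not project to $\rho_J$. By Lemma~\ref{l:basis}(i), $\vt_{\lam+\rho}$ occurs in the reduction of $F_{\lam+\rho}$, and no factorization as in Theorem~\ref{B} is possible.
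\end{remark}

\subsection{}
From now on $J$ is critical and $\vt=\vt_{\rho_J}$. In case (c), we only consider invariants whose exponents project into $\rho_J+Q_J$. The ring homomorphism $\ev(x^\mu)=u^{-\wt(\mu)}x^{\bar\mu}$ kills each $1-vz_j$, and $\ev(\vt)$ is a positive number. Put $\res F=\ev(F)/\ev(\vt)$. Then
\begin{equation}\label{cong}
F\equiv\res(F)\,\vt\quad(F\in\cN_J),\qquad\qquad x^\g\vt\equiv\ev(x^\g)\,\vt\quad(\g\in\tQ).
\end{equation}
The first congruence follows from the two lemmas. For the second, $x^\g\vt=u^{-\wt(\g)}\sum_we_{\g-w\rho_J}$. Since $w\g-\g\in\tQ_J$, this is a sum over a nonsingular $W_J$-orbit, so the sum is congruent to $x^{\bar\g}\vt$. Comparing cosets of $Q_J$, we also see that $\bar\g\in Q$.

\section{The relative root system}\label{s:table}

\subsection{}
For $\g\in V_0\setminus\{0\}$, the root spaces of those $\ta$ that project to $\g$ form a module for the triple of \S\ref{s:phi0}. We call an irreducible summand of highest weight $k$ a \emph{string}, and denote it by $(\g,k)$. It accounts for $k+1$ roots, with $k_\a=k,k-2,\dots,-k$. The \emph{trivial} strings, those with $k=0$, give the roots of the centralizer. For a ray $\rr$, let
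\[
\E_\rr=\prod_{(\g,k):\ \g\in\rr,\ k>0}(1-u^{k+2}x^\g).
\]

\subsection{}\label{s:notation}
Fix a ray $\rr$, and drop it from the notation $\Psi,\om,\b,\E$. In this subsection and in Section~\ref{s:rankone}, the ambient root system is $\Psi$, inside its own span. Let $\a_i$ be its simple root outside $J$. Let $w_0$ and $w_J$ be the longest elements for $\Psi$ and $\Phi_J$, and put $\iota=-w_0$.

Assume that $\Psi$ is irreducible. We rescale so that $\q=1$ on its short roots, changing $n$ so as to preserve the $m_\a$. Define $M$ and $\kappa$ by $m_i\bar\a_i=M\om$ and $2\bar\rho=\kappa\om$, that is,
\[
M=\frac{m_i\,\q(\a_i)}{2\q(\om)},\qquad \kappa=2-2\la\rho_J,\a_i^\vee\ra .
\]
Put $t=x^\om$ and $y=t^M$. A string $(\g,k)$ has \emph{level} $j$ if $x^\g=y^j$. Let $S$ be the number of strings on $\rr$, and let $e=\deg_y\E$. For $a\om\in\b/2+\Z\om$, consider the weight and the multiset
\[
\theta_a=\rho+a\om-\b/2,\qquad H(a)=\{\la\theta_a,\a\ra\bmod n:\a\in\Psi^+\setminus\Phi_J\}.
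\]

Table~\ref{tab} lists all the possibilities. Strings are given by their highest weights, with bars separating the levels $1,2,3$; dots indicate steps of $4$. We write $U$ for the set $\Z/n\Z$, and $[c]_p$ for the coset of $c$ modulo the subgroup of order $p$.

\begin{table}[ht]
\footnotesize\renewcommand{\arraystretch}{1.2}\setlength{\arraycolsep}{3pt}
\[
\begin{array}{r|l|l|c|c|l|c|l}
&\Phi_J\subset\Psi&n&M&\kappa&\text{strings}&m_\b&H(a)\\ \hline
1&A_{l-1}\subset A_l&l&l+1&l+1&l-1&-&U\\
2&A_{l-1}\subset D_l&l\text{ odd}&4&2l-2&2l-4,\dots,2&-&\frac{l-1}2U\\
3&A_{l-1}\subset D_l&l\text{ even}&4&2l-2&2l-4,\dots,0&2&(\frac l2-1)U+[a]_{l/2}\\
4&D_l\subset D_{l+1}&2l-2&2l-2&2l&2l-2,0&l-1&U+[a]_2\\
5&A_5\subset E_6&6&3&11&9,5,3\mid0&3&3U+[a]_2+[2a+3]_1\\
6&D_5\subset E_6&8&6&12&10,4&-&2U\\
7&A_6\subset E_7&7&2&14&12,8,6,4,0\mid6&1&6U\\
8&D_6\subset E_7&10&5&17&15,9,5\mid0&5&3U+[a]_2+[2a+5]_1\\
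9&E_6\subset E_7&12&8&18&16,8,0&4&2U+[a]_3\\
10&A_7\subset E_8&8&1&17&15,11,9,7,5,3\mid12,8,4,0\mid7&1&11U+[1]_4\\
11&D_7\subset E_8&12&3&23&21,15,11,9,3\mid12,0&3&6U+[a]_4+[2a+3]_2\\
12&E_7\subset E_8&18&9&29&27,17,9\mid0&9&3U+[a]_2+[2a+9]_1\\
13&A_{l-1}\subset B_l&l\text{ odd}&2&2l&l-1\mid2l-4,\dots,2&-&\frac{l+1}2U\\
14&A_{l-1}\subset B_l&2l,\ l\text{ odd}&4&2l&2l-2,\dots,0&2&\frac{l-1}2[0]_l+[a]_l\\
15&A_{l-1}\subset B_l&2l,\ l\text{ even}&4&2l&2l-2,\dots,2&-&(\frac l2-1)[0]_l+[a+1]_l+[2a]_{l/2}\\
16&A_{l-1}\subset C_l&l\text{ odd}&2&l+1&2l-2,\dots,0&1&\frac{l+1}2U\\
17&A_{l-1}\subset C_l&l\text{ even}&1&l+1&l-1\mid2l-4,\dots,0&1&\frac l2U+[0]_{l/2}\\
18&B_l\subset B_{l+1}&4l-2&2l-1&2l+1&2l-1\mid0&2l-1&[0]_{2l-1}+[2a]_2\\
19&B_l\subset B_{l+1}&2l+1&2l+1&2l+1&2l&-&U\\
20&C_l\subset C_{l+1}&2l+2&2l+2&2l+2&2l&-&U-[a]_2+[2a]_1\\
21&B_3\subset F_4&10&5&11&9,3\mid0&10&U+[0]_5-[a+\frac52]_2+[2a]_2\\
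22&C_3\subset F_4&8&2&8&6,0\mid6&1&U+2[0]_4-[2a-2]_2+[4a-4]_1\\
23&A_1^{\rm short}\subset G_2&2&1&3&3\mid0&1&2U+[1]_1\\
24&A_1^{\rm long}\subset G_2&2&1&5&1\mid0\mid1&2&2U+[1]_1\\
25&A_1^{\rm long}\subset G_2&6&3&5&3\mid0&3&[0]_2+[a]_2+[2a+3]_1
\end{array}
\]
\caption{Critical sets of corank one. A dash means $\b=0$. In rows 21 and 24, $\b=\om$ and $a\in\frac12+\Z$; elsewhere $a\in\Z$.}\label{tab}
\end{table}

The entries come directly from the lists of positive roots. On a given level, $k_\a$ is twice the height of $\ta$ minus a constant, and this determines the strings. If $\Psi$ is simply-laced, a root of height $h$ and level $j$ contributes $h+j(a-1)$ to $H(a)$. For example, in row 9 the heights of the $27$ roots fill the intervals $[1,17]$, $[5,13]$ and $\{9\}$. The strings are thus $16,8,0$, and modulo $12$ the heights form $2U+\{1,5,9\}$.

Call $a$ \emph{generic} if $\b\ne0$ and $a\om$ is not singular for $\b$.

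\begin{lemma}\label{l:table}
\emph{(i)} There is at most one trivial string on $\rr$. If there is one, then $x^{m_\b\b}=y^{j_0}$, where $j_0\in\{1,2\}$ is its level, and $\iota J=J$.

\emph{(ii)} $2\bar\rho=eM\om+\b$. Hence $\theta_a=\rho_J+b\om$, where $b=a+eM/2$.

\emph{(iii)} The multiplicity of $0$ in $H(a)$ is $S-1$ if $a$ is generic, and $S$ otherwise.

\emph{(iv)} If $\b\neq0$ and $m_\b>1$, the zeros of $\E$ satisfy $|y|<u^{-2}$, except in row 24.

\emph{(v)} If $a$ is generic and $\theta_{a'}\in\tW\theta_a$, then $a'\equiv\pm a\pmod M$.
\end{lemma}
\begin{proof}
Parts (i)--(iv) are read off from the table; note that $\iota J\ne J$ only in rows 1, 2 and 6.

We prove (v). The multiplicity in (iii) counts the positive roots for which $\theta_a$ is singular, so it is constant on $\tW$-orbits. Thus $a'$ is generic. This settles rows 3, 5, 11, 14, 24 and 25, where all generic values agree modulo $M$ up to sign.

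In rows 4 and 18, $\theta_a=(b,\rho_J)$ in the standard coordinates. The group $\tW$ preserves the multiset of coordinates taken modulo $M$ and up to sign, which gives the claim.

In the remaining rows we use that $\q(\theta_a)=\q(\rho_J)+b^2\q(\om)$ is constant modulo $n$ on orbits. In rows 8, 12 and 21 this gives $(2a)^2\equiv(2a')^2\pmod M$, with $M=5$ or $9$. In row 9 it gives $a^2\equiv a'^2\pmod{16}$. For generic $a$ and $a'$, each of these congruences implies $a'\equiv\pm a\pmod M$.
\end{proof}

If $\Psi$ is reducible, then $\Psi=\Phi_J\times A_1$, $\b=\a_i$ and $\E=1$.

\subsection{}
We return to $\Phi$. For a ray $\rr$, let $w_\rr=w_Jw_0\in W$, with $w_0$ the longest element for $\Psi_\rr$.

\begin{lemma}\label{l:phi0}
The set $\Phi_0$ is a reduced root system contained in $Q$. If $\b=\b_\rr\neq0$, then $w_\rr$ permutes the $\a_j$, $j\in J$, and acts on $V_0$ as the reflection $\sigma_\b$. For $\g\in\tQ$, the projection $\bar\g$ is singular for every root of $\Phi_0$.
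\end{lemma}
\begin{proof}
The assertion on $w_\rr$ follows from $\iota J=J$. It shows that $\sigma_\b$ permutes the rays and the strings, and hence preserves $\Phi_0$. We have $2\om_\rr=\om_\rr-w_\rr\om_\rr\in Q$, and in types $F_4$ and $G_2$ also $\om_\rr\in Q$. So $\b\in Q$.

An element $\mu\in Q\cap V_0$ projects to a weight of $\Psi_\rr$ orthogonal to $\Phi_J$, that is, into $\Z\om_\rr$. Hence $\la\mu,\b^\vee\ra\in\Z$. This applies to the elements of $\Phi_0$ and to $\bar\g$. Finally, $\la\bar\g,\b\ra=\la\g,\b\ra\in n\Z$.
\end{proof}

\section{The functional equation in corank one}\label{s:rankone}

\subsection{}
We use the notation of \S\ref{s:notation}. For $F\in\cN_\Psi$ put
\[
F^\flat=x^{\bar\rho-\b/2}\res(F)/\E\ \in\ x^{\b/2}\,\R(t).
\]
If $\b\ne0$, let $s_\b$ be the operator \eqref{act} for the root system $\{\pm\b\}$.

\begin{Prop}\label{p:one}
$F^\flat$ is a Laurent polynomial. If $\b=0$, then $(\iota F)^\flat=(F^\flat)^\dagger$. If $\b\ne0$, then $(\iota F)^\flat=F^\flat=s_\b F^\flat$.
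\end{Prop}

If $\iota J=J$, then $\ev\circ\,\iota=\ev$, which gives $(\iota F)^\flat=F^\flat$. If $\Psi=\Phi_J\times A_1$, the proposition holds because $\ev$ commutes with $s_i$. We assume for the rest of the section that $\Psi$ is irreducible.

\subsection{}
Let $\cI\subset\cA$ be the ideal generated by the $1-vz_j$, so that $\ev$ identifies $\cA/\cI$ with $\R[y^{\pm1}]$. Let $\cK'\subset\cK$ be the localization of $\R[P]$ at $\cI$. The space $\cV=x^{\bar\rho}\R(t)$ has dimension $M$ over $\R(y)$. By \eqref{cong}, the map $t^b\mapsto t^b\vt$ embeds it $\R(y)$-linearly in $\cK'/\cI\cK'$, with left inverse $\res$.

By Lemma~\ref{l:basis}(i), for large $a$ the lowest term of $\res F_{\theta_a}$ is $t^{-b}$. These exponents cover all classes modulo $M$, so $\res\cN_\Psi$ spans $\cV$.

Consider the operator $s_{w_Jw_0}\circ\iota$. It is semilinear with respect to $-w_J$, which preserves $\cI$ and inverts $y$. Since $\Inv(w_Jw_0)=\Psi^+\setminus\Phi_J$, it preserves $\cK'$ by \eqref{sw}. It sends $F\in\cN_\Psi$ to $\iota F$. It therefore induces an operator $R$ on $\cV$, semilinear for $y\mapsto1/y$, such that
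\begin{equation}\label{R}
R(\res F)=\res(\iota F)\qquad(F\in\cN_\Psi).
\end{equation}
Write $R(t^{-b})=t^b\,\B\,\psi_a(t)$, where $b=a+eM/2$ and
\[
\B=\prod\frac{1-u^{k+2}y^j}{y^j-u^{k+2}}.
\]
The product is over all strings on $\rr$, with $j$ the level. Let $\B_0=(1-vy^{j_0})/(y^{j_0}-v)$ be the factor of the trivial string, and put $\B_0=1$ if there is none. Let $\cR$ be the $\R(y)$-linear operator on $x^{\b/2}\R(t)$ given by $\cR(t^a)=t^a\psi_a$. Since $\B=\B_0\E/(y^e\E^\dagger)$, equation \eqref{R} becomes
\begin{equation}\label{FE}
(\iota F)^\flat=\B_0\,\cR\big((F^\flat)^\dagger\big).
\end{equation}

\subsection{}
The next lemma collects the properties that will determine $\cR$. The proof of (iii) adapts Langlands' classical argument, in which an intertwining operator with tempered data appears as the leading asymptotic term of a matrix coefficient.

\begin{lemma}\label{l:R}
\emph{(i)} We have $\psi_a(\infty)=-1/u$ if $a$ is generic, and $\psi_a(\infty)=1$ otherwise. If $a$ is generic, $\cR$ preserves the $\R(y)$-span of $t^a$ and $t^{-a}$.

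\emph{(ii)} In any basis of monomials, the matrix $\mathsf T$ of $\cR$ satisfies $\mathsf T(y)^t\,\mathsf T(1/y)=1$. In particular it is unitary for $|y|=1$.

\emph{(iii)} The functions $\psi_a$ have no poles in $|t|\ge1$.
\end{lemma}
\begin{proof}
(i) The exponents of $t^{-b}\vt$ form the set $-W_J\theta_a$, and $-w_J$ maps $t^{-b}\vt$ to $t^b\vt$. Since $W_J$ permutes $\Psi^+\setminus\Phi_J$, formula \eqref{sw} shows that $\B\psi_a$ tends to $\prod_{c\in H(a)}g_c$ as $t\to\infty$. On the other hand,
\[
\B(\infty)=\prod(-u^{k+2})=u^{|H(a)|}(-u)^S.
\]
The values of $\psi_a(\infty)$ now follow from Lemma~\ref{l:table}(iii). The operator $s_{w_Jw_0}\circ\iota$ maps the span of $\tW(-\theta_a)$ to that of $\tW\theta_a$, and the exponents of $t^{b'}\vt$ form the set $W_J\theta_{a'}$. So the last assertion follows from Lemma~\ref{l:table}(v).

(ii) For $f,h\in\cV$, let $[f,h]$ be the component in $\R(y)$ of $fh^\dagger\in\bigoplus_{0\le c<M}t^c\R(y)$. Take $F,G\in\cN_\Psi$, and put $f=\res F$ and $h=\res G$. We claim that
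\begin{equation}\label{forms}
\ev(F,G)=[f,h]\sum_{w\in W_J}v^{\ell(w)}.
\end{equation}
By \eqref{cong}, $\ev(F,G)=\ev(f\vt,G)$. The element $G'=G-h\vt$ lies in $\cN_J$ and is congruent to $0$. So $(G',f\vt)$ lies in $\cI$, and it is $W_J$-invariant by Lemma~\ref{l:unit}. It follows that
\[
(f\vt,G')=(G',f\vt)^\dagger=(-w_J)(G',f\vt)\in\cI.
\]
Thus $\ev(F,G)=\ev(f\vt,h\vt)$. Now $(t^b\vt,t^{b'}\vt)=0$ unless $M\mid b-b'$. In that case \eqref{cong} gives $\ev(t^b\vt,t^{b'}\vt)=t^{b-b'}\sum_w v^{\ell(w)}$, because the $w\rho_J$ are distinct modulo $\tQ_J$. This proves \eqref{forms}.

By Lemma~\ref{l:unit}, $(F,G)$ is $W$-invariant, so $(\iota F,\iota G)=(-w_J)(F,G)$. Applying $\ev$ gives $[Rf,Rh]=[f,h]^\dagger$. Such $f$ and $h$ span $\cV$, and $\B\B^\dagger=1$, so (ii) follows.

(iii) By (ii) there are no poles on the unit circle. By \eqref{Tw}, $T_w(\theta)\in\cI\cK'$ unless $w^{-1}\a_j<0$ for all $j\in J$. Hence, modulo $\cI\cK'$,
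\[
T_{w_J}(\theta_a)\equiv\sum_{w\in W_J}T_w(\theta_a)=\mathbf c\,t^{-b}\vt,\qquad\text{where}\quad \mathbf c=\prod_{\a\in\Psi^+\setminus\Phi_J}\frac{1-vx^{\ta}}{1-x^{\ta}}.
\]
Along each string the product telescopes, so that $\ev(\mathbf c)=\prod(1-u^{k+2}y^j)/(1-u^{-k}y^j)$. The operator $s_{w_Jw_0}\circ\iota$ maps $T_{w_J}(\theta_a)$ to $T_{w_0}(\iota\theta_a)$. Therefore
\[
\res T_{w_0}(\iota\theta_a)=\ev(\mathbf c)^\dagger\,t^b\,\B\,\psi_a=t^b\,\psi_a\prod\frac{1-u^{k+2}y^j}{y^j-u^{-k}}.
\]
As $u>1$, the last product has no zeros or poles in $|t|>1$. It remains to show that the left side has no poles in $1<|t|<\infty$.

Let $\varpi\in\tQ$ be a positive multiple of $\om$. For large integers $p$,
\[
\res\big(x^{-p\varpi}F_{\iota(\theta_a+p\varpi)}\big)=\sum_w\ev(x^{ww_0\varpi-\varpi})^p\,\res T_w(\iota\theta_a),
\]
where $w$ runs over the elements with $w^{-1}\a_j<0$ for all $j\in J$. We regard the terms as rational functions of a suitable root of $t$. For such $w$, the weight $\varpi'=ww_0\varpi$ is dominant for $\Phi_J$, so $\wt(\varpi')\ge0$. If $\varpi'=\varpi$, then $w\in W_Jw_0$, which forces $w=w_0$. For $w\neq w_0$ we thus have $\ev(x^{\varpi'-\varpi})=u^{-\wt(\varpi')}t^{-c}$ with $c>0$, and this has modulus less than $1$ when $|t|>1$.

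Consequently the Laurent polynomials on the left converge to $\res T_{w_0}(\iota\theta_a)$, locally uniformly on $1<|t|<\infty$ outside a finite set. By the maximum principle, applied on small circles around the exceptional points, the limit has no poles in this region.
\end{proof}

\subsection{Proof of Proposition \ref{p:one}}
By Lemma~\ref{l:R}, $\psi_a$ is a power series in $1/t$ that converges on the unit circle, where it has mean square $1$. If $a$ is not generic, its constant term is $1$, so $\psi_a=1$.

The poles of $F^\flat$, other than $0$ and $\infty$, are among the zeros of $\E$, and these lie in the disc $|y|<1$. Neither $(F^\flat)^\dagger$ nor $\B_0$ has a pole in $0<|y|<1$. So \eqref{FE} shows that the components of $F^\flat$ along non-generic $t^a$ are Laurent polynomials. If $\b=0$, this proves the proposition.

Let $\b\ne0$, and put $\cR_\b=\B_0^{-1}s_\b\sigma_\b$, an $\R(y)$-linear operator. By \eqref{FE}, the identity $F^\flat=s_\b F^\flat$ will follow from $\cR=\cR_\b$. Both operators fix $t^a$ for non-generic $a$. Every generic class modulo $M$ contains $a$ or $-a$ for some generic $a$ with $0<a\le M/2$. Fix such an $a$, and restrict the operators to the span of $t^{\pm a}$. Its dimension $d$ is $1$ if $a=M/2$, and $2$ otherwise.

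\emph{Step 1: the determinant.} Let $\mathsf T$ be the matrix of $\cR$ in the basis $t^a,t^{-a}$, or $t^a$ if $d=1$. By Lemma~\ref{l:R}, it is unitary on $|y|=1$ and holomorphic for $|y|\ge1$. At infinity it is holomorphic and triangular, with diagonal entries $-1/u$. So $\det\mathsf T(1/y)$ is a finite Blaschke product, with value $(-u)^{-d}$ at $y=0$.

Let $\Lambda(y)$ be the polynomial with constant term $1$ that has the same zeros in the disc. The moduli of these zeros have product $u^{-d}$, so each is at least $u^{-d}$. Since $\mathsf T(y)$ is the inverse transpose of $\mathsf T(1/y)$, the matrix $\Lambda\mathsf T$ is holomorphic in the disc.

We also record the behaviour of $f=F_{\theta_a}^\flat$. It lies in the span of $t^{\pm a}$ by Lemmas~\ref{l:basis}(i) and~\ref{l:table}(v). Its leading term at $t=0$ is $t^{-a}$. By \eqref{FE}, its leading term at infinity is $(-v)(-1/u)t^a=ut^a$.

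\emph{Step 2: absence of poles.} By \eqref{FE}, a pole in $0<|y|<1$ of the component of $F^\flat$ in our subspace is a common zero of $\E$ and $\Lambda$. By Lemma~\ref{l:table}(iv) there is none, except possibly in row 24.

In that row $M=d=1$, $a=1/2$ and $\E=(1-u^3y)(1-u^3y^3)$. By \eqref{FE}, $\Lambda f/(1-vy^2)$ is a Laurent polynomial. So $(1-vy^2)\E$, which has degree $6$, divides the product of $\Lambda$ with the polynomial $t^{1/2}\E f$, which has degree $5$. Hence $\Lambda$ has a zero of modulus at most $1/u$, and this forces $\Lambda=1\pm uy$. Comparing degrees gives $f=t^{-1/2}(1-vy^2)/\Lambda$, and the leading term at infinity gives $\Lambda=1-uy$. Thus $\B_0\mathsf T$ is holomorphic in the disc, and again $F^\flat$ has no poles.

\emph{Step 3: the operator.} We now know that $f$ is a Laurent polynomial, with exponents in $[-a,a]\cap(\pm a+M\Z)$. Therefore
\[
f=t^{-a}+ut^a.
\]
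We have $0<\la a\om,\b^\vee\ra\le m_\b/j_0$, and $a$ is generic. So $s_\b f=f$ by \eqref{binom}. It follows that
\[
\cR(f^\dagger)=\cR_\b(f^\dagger)=f/\B_0.
\]
If $d=1$, this gives $\cR=\cR_\b$.

Let $d=2$. The vector $f^\dagger$ has constant coordinates, and its image vanishes where $y^{j_0}=v$. So $\det\mathsf T(1/y)$ vanishes at the roots of $1-vy^{j_0}$. Their moduli already have product $u^{-2}$, so there are no other zeros, and $\det\mathsf T=-1/\B_0$. By \eqref{matrix}, $\cR_\b$ is also unitary on the circle, and its determinant is
\[
\frac{v(z-1)^2-(1-v)^2z}{(1-vz)^2}=\frac{v-z}{1-vz}=-\frac1{\B_0},\qquad z=y^{j_0}.
\]
Two unitary $2\times2$ matrices that have the same determinant and agree on a nonzero vector are equal. Hence $\cR=\cR_\b$.\qed

\section{The residue as a sum of averages}\label{s:proof}

\subsection{}\label{s:walls}
The hyperplanes $\rr^\perp$ divide $V_0$ into chambers. For a chamber $\cC$, the roots that are positive on $\cC$, together with $\Phi_J^+$, form a positive system $w_\cC\Phi^+$. Its basis consists of the $\a_j$, $j\in J$, and one root for each wall of $\cC$. Let $\cC_0$ be the chamber with $w_{\cC_0}=1$.

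Fix $\lam$, and put $N_\cC=w_\cC N^\lam_\Phi$ and $N_J=x^{\rho_J}\vt$. By \eqref{cong}, there is a unique Laurent polynomial $\bar N_\cC$, with exponents in $V_0$, such that $N_\cC\equiv\bar N_\cC N_J$. Define
\[
N^\flat_\cC=\bar N_\cC\Big/\prod_{\rr\text{ positive on }\cC}\E_\rr .
\]

Let $\cC$ and $\cC'$ be adjacent along $\rr^\perp$, with $\rr$ positive on $\cC$. Write $\Psi=\Psi_\rr$ and $\b=\b_\rr$. Then $w_{\cC'}=w_\rr w_\cC$, and $\Psi$ is a standard parabolic subsystem for $w_\cC\Phi^+$. So we can write
\[
x^{-\rho_\Psi}N_\cC=\sum_{\zeta\perp\Psi}x^\zeta F_\zeta\quad\text{with }F_\zeta\in\cN_\Psi,\qquad\text{and put}\quad G=\sum_\zeta x^\zeta F_\zeta^\flat .
\]
On the span of $\Psi$ we have $w_\rr=(-w_J)\iota$, and $-w_J$ fixes $N_J$ and preserves the congruence. Proposition~\ref{p:one} shows that $G$ is a Laurent polynomial, and that
\begin{equation}\label{cross}
\begin{aligned}
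&\bar N_\cC=\E_\rr\,G,&&\bar N_{\cC'}=\E_{-\rr}\,G,&& &&\text{if }\b=0,\\
&\bar N_\cC=\E_\rr\,x^{\b/2}G,&&\bar N_{\cC'}=\E_{-\rr}\,x^{-\b/2}\sigma_\b G,&&s_\b G=G,&&\text{if }\b\ne0.
\end{aligned}
\end{equation}

\begin{Prop}\label{p:cross}
\emph{(i)} Each $N^\flat_\cC$ is a Laurent polynomial.

\emph{(ii)} If $\b=0$, then $N^\flat_\cC=N^\flat_{\cC'}$. If $\b\ne0$, then $s_\b$ fixes $x^{-\b/2}N^\flat_\cC$.
\end{Prop}
\begin{proof}
(i) Let $\rr'\ne\pm\rr$, and suppose that $\E_{\rr'}$ divides $\bar N_{\cC'}$. We show that it divides $\bar N_\cC$. It is coprime to every polynomial in $x^{\om_\rr}$, so for $\b=0$ this is clear from \eqref{cross}. For $\b\ne0$, it divides $\sigma_\b G$. The operator $(x^{\tilde\b}-v)s_\b\sigma_\b$ preserves Laurent polynomials, and it commutes with multiplication by $\E_{\rr'}$ by Lemma~\ref{l:phi0}. It maps $\sigma_\b G$ to $(x^{\tilde\b}-v)G$. Hence $\E_{\rr'}$ divides $G$.

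If $\rr'$ is positive on a chamber, that chamber can be joined to one that has $\rr'^\perp$ as a wall, without crossing $\rr'^\perp$. There the divisibility holds by \eqref{cross}. So $\E_{\rr'}$ divides $\bar N_\cC$ whenever $\rr'$ is positive on $\cC$. These factors are pairwise coprime, which proves (i).

(ii) Apart from $\pm\rr$, the same rays are positive on $\cC$ and on $\cC'$. Let $\E'$ be the product of the corresponding factors. Then $x^{-\b/2}N^\flat_\cC=G/\E'$, and the case $\b=0$ follows. If $\b\ne0$, Lemma~\ref{l:phi0} shows that $\E'$ is $\sigma_\b$-invariant and that its exponents are singular for $\b$. So multiplication by $\E'$ commutes with $s_\b$.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}\label{s:end}
Let $\mathcal D\subset V_0$ be the dominant Weyl chamber of $\Phi_0$, and let $\rho_0$ be half the sum of its positive roots. The walls that meet the interior of $\mathcal D$ have $\b_\rr=0$. So $N^\flat=N^\flat_\cC$ is the same for all $\cC\subset\mathcal D$. Each wall of $\mathcal D$ is a wall of some such $\cC$. By Proposition~\ref{p:cross}, $x^{-\rho_0}N^\flat\in\cN_{\Phi_0}$, and Lemma~\ref{l:basis} gives
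\[
N^\flat=\sum_\nu b_{\lam\nu}N^\nu_{\Phi_0}.
\]
The coefficients of $\bar N_\cC$ lie in $\Z[u^{\pm1}]$, by the proof of Lemma~\ref{l:theta}. Division by the $\E_\rr$ and the unitriangular expansion above preserve this property.

For $\xi\in V_0$ let $h(\xi)=\max_{w\in W}\la w\lam,\xi\ra$. On $\cC$ this equals $\la w_\cC\lam,\xi\ra$. By Lemma~\ref{l:basis}(i), every exponent $\mu$ of $N_\cC$, and hence of $N^\flat_\cC$, satisfies $\la-\mu,\xi\ra\le h(\xi)$ for $\xi\in\cC$. The exponents of $N^\flat$ therefore satisfy this inequality on all of $\mathcal D$.

If $\nu$ is maximal with $b_{\lam\nu}\ne0$, then $-\nu$ is an exponent of $N^\flat$. So $\la\nu,\xi\ra\le h(\xi)$ on $\mathcal D$ for every $\nu$ that occurs. Since $\nu$ is dominant, and $h$ is invariant under the Weyl group of $\Phi_0$ by Lemma~\ref{l:phi0}, the inequality holds on all of $V_0$. Thus $\nu$ lies in the projection of the convex hull of $W\lam$. For $\lam=0$ only $\nu=0$ occurs, and $b_{00}=1$ by Lemma~\ref{l:basis}(i).

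We have proved that $N^\lam_\Phi\equiv N_JN^\flat\prod\E_\rr$, where $\rr$ runs over the rays positive on $\cC_0$. It remains to divide by $D$. In the presence of the factor $N_J$, \eqref{cong} allows us to replace $x^{\ta}$ by $\ev(x^{\ta})$ on $X_J$. A string $(\g,k)$ then contributes to $D$ the factor
\[
\prod_{p=1}^{k+1}(1-u^{2p-k}x^\g).
\]
By Lemma~\ref{l:table}(i), the trivial strings give the denominator $D$ of $\Phi_0$. If $k>0$, the factor with $p=k+1$ cancels against $\E_\rr$. The other factors with $2p-k\le1$ are the $1-vx^{\ta}$ with $k_\a\ge1$, and those with $2p-k\ge2$ are the $1-x^{\ta}$ with $k_\a\le-2$. Their product over all strings is $1/\Xi_J$.\qed

\section{Gauss sums}\label{s:gauss}

\subsection{}
Let $v>0$, $v\ne1$, and let $g_c$ be complex numbers with $g_0=-v$ and $g_cg_{-c}=v$ for $c\ne0$. Formula \eqref{act} defines operators $s^g_w$. They are conjugate to the previous ones, as follows; compare \cite{SSV}.

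Choose a square root $u$ of $v$, with $u=g_{n/2}$ if $n$ is even. Put $\hat g_c=g_c/u$ for $c\neq0$, and $\hat g_0=1$. Choose $\eta_c$ with $\eta_c^2=\hat g_c$ and $\eta_c\eta_{-c}=1$. The map
\[
\Gamma(x^\mu)=x^\mu\prod_{\a>0}\eta_{\la\mu,\a\ra}
\]
is $\cA$-linear, and \eqref{act} shows that $s^g_w=\Gamma s_w\Gamma^{-1}$. Lemma~\ref{l:basis}, the congruences \eqref{cong}, and Proposition~\ref{p:one} remain valid for this $u$: the first two by the same proofs, and the last by specialization from $\Z[u^{\pm1}]$.

For the parameters $g$, we define $\res$ by \eqref{cong}, with $\vt$ replaced by its transform under the map $\Gamma$ of $\Phi_J$. For a multiset $H$, write $\eta(H)=\prod_{c\in H}\eta_c$, and similarly $\hat g(H)$. In corank one, $H(a+M)=H(a)$ and $H(-a)=-H(a)$. Thus $(\Gamma F)^\flat$ is obtained from $F^\flat$ by multiplying each $t^a$ by $\eta(H(a))$. Proposition~\ref{p:one} therefore holds for $g$ with two changes:
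\begin{itemize}
\item if $\b=0$, the coefficient of $t^a$ in $(F^\flat)^\dagger$ is multiplied by $\hat g(H(a))$;
\item if $\b\ne0$ and $a$ is generic, the parameter $u$ in $s_\b(t^a)$ is replaced by $u/\hat g(H(a))$.
\end{itemize}

\subsection{Proof of Theorem \ref{C}}
For both choices \eqref{choices}, the Hasse--Davenport product relation reads
\[
\hat g([c]_p)=\chi(p)^{-pc}\,\hat g_{pc}\qquad(p\mid n).
\]
When $\Psi$ is rescaled as in \S\ref{s:notation}, $\chi$ is replaced by the corresponding power. We apply this relation to Table~\ref{tab}. If $\b\ne0$, it gives
\[
\hat g(H(a))=\epsilon^{\la a\om,\b^\vee\ra}\,\hat g_{\la a\om,\b\ra},\qquad \epsilon=\chi(c_0)^{-1},
\]
with the following values of $c_0$:
\[
\begin{array}{c|cccccc}
\text{row}&4&5,8,12,25&9&11&18,21&\text{others}\\ \hline
c_0&2^2&2^6&3^3&2^8&2^4&1
\end{array}
\]
In row 11 we used that $2$ is a square in $\mathbb F_q$. In the rows marked ``others'', $H(a)=-H(a)$ and $m_\b\le2$. In every case $\epsilon^{m_\b}=1$. So $F^\flat$ is fixed by the conjugate of $s^g_\b$ under the rescaling $x^\b\mapsto\epsilon x^\b$. If $\b=0$, then $\hat g(H(a))=1$, except in row 20, where $\hat g(H(a))=\chi(2)^{\la a\om,2\om\ra}$.

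Now repeat Section~\ref{s:proof} with $\lam=0$, so that the exponents of $N^\flat_\cC$ lie in $Q\cap V_0$. Crossing a wall with $\b=0$ now multiplies each $x^\mu$ by the value at $\mu$ of a character of $Q\cap V_0$. This character is trivial on the projection of $\tQ$, because $2\om$ is a root in row 20. So it affects neither the factors $\E_\rr$, nor divisibility by them, nor supports.

Hence, for each simple root $\b$ of $\Phi_0$, the polynomial $x^{-\b/2}N^\flat_{\cC_0}$ is fixed by the conjugate of $s^g_\b$ under a rescaling $x^\b\mapsto\epsilon_\b x^\b$, with $\epsilon_\b^{m_\b}=1$. The simple roots are linearly independent, so a single character of $Q\cap V_0$ undoes all these rescalings. The argument of \S\ref{s:end} then applies unchanged.\qed

\section{Affine root systems}\label{s:affine}

\subsection{}
Let $\Phi$ be the set of real roots of an affine algebra. The form on $V=\R Q$ is now semidefinite, with radical $\R\delta$. We take $D$ and $\Delta$ to be products over the positive real roots. Including imaginary roots would only change $\Omega$. Since $\rho-w\rho=\sum_{\a\in\Inv(w)}\a$, formula \eqref{Tw} shows that $N_\Phi=\sum_wx^\rho T_w(\rho)$ is a well-defined power series in the $x_i$. We put $Z_\Phi=N_\Phi/D$.

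\begin{lemma}\label{l:aff}
For $K\subsetneq I$, the part of $x^{-\rho_K}N_\Phi$ on each coset of $Q_K$ lies in $\cN_K$.
\end{lemma}
\begin{proof}
Fix $i\in K$ and a line $\mu+\Z\a_i$. Only finitely many $w$ contribute to this line. If $\a_i\notin\Inv(w)$, the joint contribution of $w$ and $\sigma_iw$ has the form
\[
(1+s_i)\Big(\frac{1-vz_i}{1-z_i}f\Big)=\frac{(1-vz_i)f-(z_i-v)s_if}{1-z_i},
\]
with $f$ a Laurent polynomial. By \eqref{act}, the numerator is divisible by $1-z_i$. So the part on each such line is a Laurent polynomial fixed by $s_i$.

By Lemma~\ref{l:basis}(ii), the convex hull of the support in a coset of $Q_K$ is then $W_K$-stable. It lies in a translate of the cone spanned by $\Phi_K^+$. Applying the longest element of $W_K$, it also lies in a translate of the opposite cone. Hence it is bounded.
\end{proof}

In particular, $\Res_JZ_\Phi$ is defined as a power series in the $x_i$, $i\notin J$.

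\subsection{}
The rays are now the half-lines $\R_{>0}\bar\a$ with $\bar\a\notin\R\delta$. Each $\Psi_\rr$ is a finite root system, so $\b_\rr$, $\E_\rr$ and $\Phi_0$ are defined as before. We regard $V_0$ as the space of affine functions on
\[
\mathbb A=\{\xi\in V^*:\xi(\delta)=1,\ \xi(V_J)=0\}.
\]
The rays define a locally finite arrangement of hyperplanes in $\mathbb A$. Its chambers correspond to positive systems as in \S\ref{s:walls}.

The proof of Lemma~\ref{l:phi0} still applies. Moreover, $\Phi_0$ is stable under the translations in $W$ that preserve $\mathbb A$, and these form a full lattice. So the irreducible components of $\Phi_0$ are affine root systems \cite{M}. We define $N_{\Phi_0}$ and $Z_{\Phi_0}$ as products over the components.

\subsection{Proof of Theorem \ref{D}}
Define $N^\flat_\cC$ as in \S\ref{s:walls}, with $\lam=0$. It is a formal series with constant term $1$, whose other exponents lie in $Q\cap V_0$ and are positive on $\cC$. By Lemma~\ref{l:aff}, the formulas \eqref{cross} hold, with $G$ a formal sum of Laurent polynomials along lines parallel to $\rr$. The series $1/\E'$ has the same expansion on both sides of the wall, and $G/\E'$ again has finitely many terms on each such line. So Proposition~\ref{p:cross}(ii) holds.

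Let $\mathcal D$ be the alcove of $\Phi_0$ that contains $\cC_0$. It follows that $N^\flat=N^\flat_{\cC_0}$ has two properties:
\begin{itemize}
\item its exponents are nonnegative on $\mathcal D$;
\item for each simple root $\b$ of $\Phi_0$, the part of $x^{-\b/2}N^\flat$ on any line parallel to $\b$ is a Laurent polynomial fixed by $s_\b$.
\end{itemize}
The series $N_{\Phi_0}$ has the same properties. We finish with the usual uniqueness argument for affine systems; see \cite{W,PW}.

Choose $\Omega_1$ so that $N^\flat-\Omega_1(x^\delta)N_{\Phi_0}$ has no exponent in $\Z\delta$. Suppose that this difference is nonzero, and let $\mu$ be an exponent that takes the least value at a fixed point of $\cC_0$. Lemma~\ref{l:basis}(ii) gives $\la\mu-\b/2,\b^\vee\ra<0$, that is, $\la\mu,\b\ra\le0$, for every simple $\b$. Since $\mu$ is nonnegative on $\mathcal D$, Farkas' lemma gives $\mu=c\delta+\sum c_\b\b$ with all $c_\b\ge0$. Thus $\la\mu,\mu\ra\le0$, so $\mu\in\Z\delta$, a contradiction.

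Hence $N^\flat=\Omega_1(x^\delta)N_{\Phi_0}$. We divide by $D$ as in \S\ref{s:end}. The roots outside $\Phi_J$ with $\bar\a\in\R\delta$ contribute only power series in $x^\delta$ with constant term $1$, which we absorb into $\Omega$.\qed

\begin{thebibliography}{DIPP}
\bibitem[BB]{BB} B. Brubaker and D. Bump, \emph{Residues of Weyl group multiple Dirichlet series associated to $\widetilde{GL}(n+1)$}, Proc. Sympos. Pure Math. 75 (2006).
\bibitem[C]{C} G. Chinta, \emph{Multiple Dirichlet series over rational function fields}, Acta Arith. 132 (2008).
\bibitem[CFG]{CFG} G. Chinta, S. Friedberg and P. Gunnells, \emph{On the $p$-parts of quadratic Weyl group multiple Dirichlet series}, J. Reine Angew. Math. 623 (2008).
\bibitem[CG]{CG} G. Chinta and P. Gunnells, \emph{Constructing Weyl group multiple Dirichlet series}, J. Amer. Math. Soc. 23 (2010).
\bibitem[CGP]{CGP} G. Chinta, P. Gunnells and A. Pusk\'as, \emph{Metaplectic Demazure operators and Whittaker functions}, Indiana Univ. Math. J. 66 (2017).
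\bibitem[DIPP]{DIPP} A. Diaconu, B. Ion, V. Pa\c sol and A. Popa, \emph{Residues of quadratic Weyl group multiple Dirichlet series}, arXiv:2307.06223.
\bibitem[DPP]{DPP} A. Diaconu, V. Pa\c sol and A. Popa, \emph{Quadratic Weyl group multiple Dirichlet series of type $D_4^{(1)}$}, arXiv:2111.11062.
\bibitem[F1]{F1} H. Friedlander, \emph{On the $p$-parts of Weyl group multiple Dirichlet series}, arXiv:1509.07400.
\bibitem[F2]{F2} H. Friedlander, \emph{Twisted Weyl group multiple Dirichlet series over the rational function field}, arXiv:1811.00988.
\bibitem[G1]{G1} F. Gao, \emph{Distinguished theta representations for certain covering groups}, Pacific J. Math. 290 (2017).
\bibitem[G2]{G2} F. Gao, \emph{Hecke $L$-functions and Fourier coefficients of covering Eisenstein series}, Doc. Math. 26 (2021).
\bibitem[KP]{KP} D. Kazhdan and S. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES 59 (1984).
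\bibitem[M]{M} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. 15 (1972).
\bibitem[PW]{PW} A. Popa and J. Walsh, \emph{A decomposition of Weyl group multiple Dirichlet series for symmetrizable Kac--Moody root systems}, arXiv:2607.11834.
\bibitem[SSV]{SSV} S. Sahi, J. Stokman and V. Venkateswaran, \emph{Metaplectic representations of Hecke algebras, Weyl group actions, and associated polynomials}, Selecta Math. 27 (2021).
\bibitem[S]{S} T. Suzuki, \emph{Metaplectic Eisenstein series and the Bump--Hoffstein conjecture}, Duke Math. J. 90 (1997).
\bibitem[W]{W} I. Whitehead, \emph{Multiple Dirichlet series for affine Weyl groups}, arXiv:1406.0573.
\end{thebibliography}
\end{document}
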